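\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[On the equivalence of submanifolds]
{On the equivalence of submanifolds under automorphisms of complex space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cc}{{\bf C}}
\newcommand{\rr}{{\bf R}}
\newcommand{\bb}{{\bf B}}
\newcommand{\oo}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\begin{abstract}
Let $K$ be a polynomially convex compact subset of a complex submanifold of positive codimension in $\cc^n$, $n\geq3$. We prove that a biholomorphic mapping $F$ defined near $K$ is a limit of automorphisms of $\cc^n$ if and only if $F(K)$ is polynomially convex and the Jacobian matrix of $F$ is null-homotopic on $K$. It follows that proper holomorphic embeddings are determined, up to limits of automorphisms, by the homotopy classes of their differentials, and that the Anders\'en--Lempert theorem extends to Runge domains which are starshaped in a single variable.
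\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a polynomially convex compact set in $\cc^n$, and let $F$ be a biholomorphic mapping defined near $K$. We call $F$ {\it approximable} if, on some neighborhood of $K$, it is a uniform limit of holomorphic automorphisms of $\cc^n$. For this it is necessary that $F(K)$ be polynomially convex, and that the Jacobian matrix $DF\colon K\to GL(n,\cc)$ be null-homotopic. Anders\'en and Lempert~\cite{al} proved that the first condition suffices on starshaped domains. Forstneri\v c and Rosay~\cite{fr} showed that $F$ is approximable whenever it can be joined to the identity by biholomorphic mappings $F_t$ such that every $F_t(K)$ is polynomially convex. The difficulty in using their criterion is to find such an isotopy.

The isotopy has been found mainly in two situations. In the first, $F$ is defined on a domain which is contracted to a point by a holomorphic flow; see \cite{hamada}, \cite{cg} and, most recently, \cite{f25}. In the second, $K$ is a totally real submanifold of dimension $k<n$. Here general position is enough when $n\geq 3k/2$ \cite{fr}, \cite{f94}. For smaller $n$, X.~Gong~\cite{gong} used Gromov's homotopy principle to find real analytic totally real spheres which are not even biholomorphically equivalent. Both situations allow one to work in an arbitrarily thin neighborhood of a real skeleton. This is not possible when $K$ is a large piece of a complex submanifold, which may be hyperbolic and may have complicated topology. Our main result says that the two necessary conditions are nevertheless sufficient.

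\begin{thm}\label{main}
Let $n\geq3$, and let $K$ be a polynomially convex compact subset of a locally closed complex submanifold of $\cc^n$ of dimension less than $n$. A biholomorphic mapping $F$ defined near $K$ is approximable if and only if $F(K)$ is polynomially convex and $DF\colon K\to GL(n,\cc)$ is null-homotopic.
\end{thm}

The theorem rests on the following homotopy principle, which produces the isotopy of Forstneri\v c and Rosay from topological data.

\begin{thm}\label{iso}
Let $n$, $K$, $F$ be as in Theorem~\ref{main}, with $F(K)$ polynomially convex. Let $\sigma_t\colon K\to GL(n,\cc)$ be a homotopy from the unit matrix to $DF$. Then there is a continuous family $F_t$ of biholomorphic mappings on a neighborhood of $K$ such that $F_0=\id$, $F_1=F$, every $F_t(K)$ is polynomially convex, and the path $DF_t|_K$ is homotopic to $\sigma_t$ with fixed ends.
\end{thm}

We give three consequences. By a {\it Runge domain} we mean a pseudoconvex open set on which the polynomials are dense in the holomorphic functions. The first consequence reduces the hypothesis of Anders\'en and Lempert from all $n$ variables to one.

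\begin{cor}\label{dom}
Let $n\geq3$, and let $\Omega\subset\cc^n$ be a Runge domain such that $(z_1,\dots,z_{n-1},uz_n)\in\Omega$ for all $z\in\Omega$ and $0\leq u\leq1$. An injective holomorphic mapping $F\colon\Omega\to\cc^n$ is a locally uniform limit of automorphisms if and only if $F(\Omega)$ is Runge and $DF$ is null-homotopic on every compact subset of $\Omega$. If in addition $\det DF\equiv1$, the automorphisms can be chosen polynomial.
\end{cor}

In particular, let $F$ be a biholomorphic mapping between {\it any} two Runge domains in $\cc^m$, $m\geq2$. If $DF$ is null-homotopic, for instance if the domains are contractible, then $F\times\id$ is a limit of automorphisms of $\cc^{m+1}$. The homotopy condition cannot be omitted, as the automorphism $(z_1,z_2,z_1z_3)$ of $\{|z_1z_2-1|<1\}\subset\cc^3$ shows.

The second consequence is an analogue of the Smale--Hirsch classification. It includes the case of hypersurfaces.

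\begin{cor}\label{emb}
Let $f,g\colon X\to\cc^n$ be proper holomorphic embeddings of a Stein manifold of dimension $k<n$, where $n\geq3$. There are automorphisms $\Phi_j$ of $\cc^n$ with $\Phi_j\circ f\to g$ locally uniformly if and only if, over every compact subset of $X$, the differentials $df$ and $dg$ are homotopic through fiberwise injective $\cc$-linear mappings. This is always so if $X$ is contractible or if $n\geq 3k/2$.
\end{cor}

For algebraic embeddings with $n\geq2k+2$ one has $\Phi\circ f=g$ for a single automorphism \cite{kaliman}, \cite{srinivas}. In the holomorphic category a limit is unavoidable, even for $X=\cc^k$; see~\cite{kl}.

Finally, we return to spheres. Fix a trivialization of $TS^k\otimes\cc$. The differential of a totally real embedding $f\colon S^k\to\cc^n$ then defines an element $[f]$ of $\pi_k(V_{n,k})$, where $V_{n,k}$ is the Stiefel manifold of complex $k$-frames~\cite{gong}.

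\begin{cor}\label{sph}
Let $1\leq k<n$ and $n\geq3$.

{\rm(a)} Let $f,g\colon S^k\to\cc^n$ be real analytic totally real embeddings with polynomially convex images. Then $g=F\circ f$ for some approximable $F$ if and only if $[f]=[g]$. Every element of $\pi_k(V_{n,k})$ occurs.

{\rm(b)} Two proper holomorphic embeddings in $\cc^n$ of the quadric $z_0^2+\dots+z_k^2=1$ are equivalent in the sense of Corollary~\ref{emb} if and only if their restrictions to the real sphere define the same element of $\pi_k(V_{n,k})$.
\end{cor}

Part (a) is close to what follows from Gromov's theorem and the perturbation of smooth totally real isotopies in~\cite{kw}. The new point is part (b): the invariant of the totally real sphere governs its entire complexification. Our method does not treat curves in $\cc^2$, and we do not know whether Theorem~\ref{main} holds for arbitrary polynomially convex sets.

In section two we show that polynomial convexity along an isotopy can always be achieved in positive codimension. The tool is Bishop's construction of proper mappings~\cite{bishop}. Theorem~\ref{iso} is proved in section three, following Forstneri\v c's scheme of bumps and handles \cite{f03}, \cite{f04}. The main new step, Lemma~\ref{bump}, keeps the mappings injective when a bump is added; it uses a fiberwise dilation related to the construction of Runge tubes in~\cite{fw}. The last section contains the proofs of Theorem~\ref{main} and the corollaries.

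\section{Polynomial convexity of isotopies}

Let $X$ be a Stein manifold of dimension $k$, $1\leq k<n$, and let $\pi\colon Y\to X$ be a holomorphic vector bundle of rank $n-k$. We identify $X$ with the zero section of the Stein manifold $Y$. A compact set in $Y$ is called {\it holomorphically convex} if it is $\oo(Y)$-convex; for subsets of $X$ this is the same as being $\oo(X)$-convex. The polynomial hull of $S\subset\cc^n$ is denoted by $\widehat S$. We shall often use that hulls are upper semicontinuous: a neighborhood of the hull of $S$ contains the hull of every compact set lying in a small enough neighborhood of $S$.

A {\it chart} along a compact set $A\subset Y$ is an injective holomorphic mapping $F$ from a neighborhood of $A$ into $\cc^n$. An {\it isotopy} along $A$ is a continuous family $F_t$, $0\leq t\leq1$, of charts on a common neighborhood. A chart or an isotopy is {\it Runge} along $A$ if the images of $A$ are polynomially convex. A holomorphic mapping which is close to a chart on a fixed neighborhood of $A$ is again a chart along $A$, and the segment joining the two is an isotopy. Hence an isotopy can be approximated by isotopies with the same ends which are smooth in $t$ and constant near $t=0,1$.

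\begin{lemma}\label{hull}
{\rm(a)} Let $F\colon W\to\cc^n$ be injective and holomorphic on an open set $W\subset Y$, and let $S\subset W$ be compact. If $\widehat{F(S)}\subset F(W)$, then $F^{-1}(\widehat{F(S)})$ lies in the $\oo(Y)$-hull of $S$.

{\rm(b)} A Runge isotopy along $A$ is Runge along every holomorphically convex compact set in a sufficiently small neighborhood of $A$.
\end{lemma}

\begin{proof}
For $g\in\oo(Y)$, the Oka--Weil theorem approximates $g\circ F^{-1}$ by polynomials on $\widehat{F(S)}$. This gives (a). For (b), let $F_t$ be defined on $W$. By upper semicontinuity and compactness of $[0,1]$, we have $\widehat{F_t(S)}\subset F_t(W)$ for all $t$ when $S$ lies near $A$. Now apply (a).
\end{proof}

We recall the theorem of Anders\'en, Lempert, Forstneri\v c and Rosay; see \cite{andersen}, \cite[Theorem 1.1 and Erratum]{fr} and \cite[Theorem 4.9.2]{fbook}.

\begin{thm}\label{alfr}
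Let $U\subset\cc^n$, $n\geq2$, be open, and let $\varphi_u\colon U\to\cc^n$, $0\leq u\leq1$, be a continuous family of injective holomorphic mappings onto Runge domains, with $\varphi_0=\id$. Then $\varphi_1$ is a locally uniform limit of automorphisms. If $\det D\varphi_u\equiv1$ and $H^{n-1}(U,\cc)=0$, the automorphisms can be chosen polynomial.
\end{thm}

We also need a version with parameters, of the kind found in \cite{f94} and \cite{kutz}. Since our compact sets vary with the parameter, we include the argument.

\begin{lemma}\label{par}
Let $n\geq3$, and let $\mathcal K\subset[0,1]\times\cc^n$ be compact, with fibers $K_t$. Let $\varphi_{t,u}(z)$ be defined for $0\leq u\leq1$ and $(t,z)$ near $\mathcal K$, injective and holomorphic in $z$, and continuous together with $\partial\varphi/\partial u$. Assume that $\varphi_{t,0}=\id$ and that all sets $\varphi_{t,u}(K_t)$ are polynomially convex. Then $\varphi_{t,1}$ can be approximated uniformly on $\mathcal K$ by continuous families $\Phi_t$ of automorphisms. If all $\varphi_{t,u}$ preserve $z_1$, one can choose $\Phi_t$ to preserve $z_1$. If $\varphi_{t,u}=\id$ for $t$ near $0$ and $1$, one can also have $\Phi_0=\Phi_1=\id$.
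\end{lemma}

\begin{proof}
Put $V_{t,u}=(\partial\varphi_{t,u}/\partial u)\circ\varphi_{t,u}^{-1}$. There are $\eta>0$ and a finite open cover of the square of parameters with the following property. On each member of the cover, the $\eta$-neighborhoods of the sets $\varphi_{t,u}(K_t)$ lie in one polynomially convex compact set, near which the fields $V_{t,u}$ are holomorphic. By the Oka--Weil theorem and a partition of unity, $V_{t,u}$ is approximated on these $\eta$-neighborhoods by finite sums $\sum c_i(t,u)W_i$, where the $c_i$ are continuous and the $W_i$ are monomial vector fields. By Gronwall's inequality, the flows of these sums approximate $\varphi_{t,u}$ on $K_t$.

In two or more variables, each monomial field is a finite sum of complete fields \cite{al}, \cite{fr}. If $z_1$ is to be preserved, we apply this fact in the variables $z_2,\dots,z_n$ and treat the powers of $z_1$ as coefficients. Composing the flows of the complete fields over short intervals of $u$ gives $\Phi_t$. Under the last hypothesis we take $c_i=0$ for $t=0,1$.
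\end{proof}

The next result is where positive codimension is decisive.

\begin{prop}\label{conv}
Let $A\subset X$ be a holomorphically convex compact set, and let $F_t$ be an isotopy along $A$ such that $F_0$ and $F_1$ are Runge. Then, on a neighborhood of $A$, it is a uniform limit of Runge isotopies along $A$ with the same ends. Likewise, every chart along $A$ is a limit of Runge charts.
\end{prop}

\begin{proof}
We prove the first statement; the second follows by omitting $t$. Let $F_t$ be defined near the closure of an open set $W\Subset Y$ containing $A$. Let $\bb$ be an open ball containing all $F_t(\overline W)$, and let $A_1\subset W$ be a holomorphically convex compact neighborhood of $A$ in $X$. Consider continuous families $h=(h_t)$ of $\cc^n$-valued mappings, holomorphic on some neighborhood of $A_1$ in $X$, with $h_0=h_1=0$. Write $\|h\|$ for their maximum on $[0,1]\times A_1$, and put
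$$
f_t=F_t|_X+h_t,\qquad \mathcal H(h)=\{(t,x)\colon x\in\widehat{f_t(A)}\}.
$$
The set $\mathcal Z=\{(t,x)\in[0,1]\times\overline\bb\colon x\notin F_t(W)\}$ is compact. We claim that each $(t_0,x_0)\in\mathcal Z$ has a compact neighborhood $N$ such that the condition $\mathcal H(h)\cap N=\emptyset$ is dense in some ball $\|h\|<\epsilon$. Note that this condition is open in $h$.

If $t_0=0$ or $1$, the claim follows from upper semicontinuity, since $F_{t_0}(A)$ is polynomially convex and omits $x_0$. Let $0<t_0<1$. Take a Stein neighborhood $U\subset W\cap X$ of $A_1$. As $F_{t_0}-x_0$ has no zeros on $U$, there is a holomorphic row vector $a$ on $U$ with $a\,(F_{t_0}-x_0)=1$. Since $U$ has the homotopy type of a complex of dimension at most $k$, the mapping $a\colon U\to\cc^n\setminus\{0\}$ is null-homotopic. By Grauert's Oka principle the bundle $\ker a$, of rank $n-1\geq k$, is holomorphically trivial. Choose pointwise independent holomorphic sections $v_1,\dots,v_k$ of it. Next choose $N=I\times V$, with $I\subset(0,1)$, and $\epsilon>0$ so that $\|h\|<\epsilon$ implies $f_t(A_1)\subset\bb$ and
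\begin{equation}\label{nonzero}
a\,(f_t-x)\neq0\quad\text{on }A_1,\qquad (t,x)\in N.
\end{equation}

Fix such an $h$. Then (\ref{nonzero}) persists on a neighborhood $U'\subset U$ of $A_1$. By Bishop's theorem on special analytic polyhedra (\cite{bishop}, \cite[Chapter VII]{gr}), there are an open set $P$ with $A_1\subset P\Subset U'$ and exactly $k$ functions $q_j$, holomorphic near $\overline P$, such that $\max|q_j|$ is less than $1$ on $P$ and equal to $1$ on $\partial P$. Take $r<1$ with $|q_j|<r$ on $A_1$, and a continuous function $\chi(t)$ which is $1$ on $I$ and $0$ at $t=0,1$. Put
$$
h'_t=h_t+\chi(t)\sum_{j=1}^k(q_j/r)^d\,v_j,\qquad f'_t=F_t|_X+h'_t.
$$
As $d\to\infty$ we have $\|h'-h\|\to0$. For $t\in I$ and large $d$, the mapping $f'_t$ sends $\partial P$ outside $\overline\bb$. By Remmert's theorem, $f'_t(P)\cap\bb$ is a closed analytic subset of $\bb$. It contains $f'_t(A)$, hence also its polynomial hull. It does not meet $V$, because $a\,(f'_t-x)=a\,(f_t-x)\neq0$ on $P$ for $x\in V$. Thus $\mathcal H(h')\cap N=\emptyset$, and the claim is proved.

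Covering $\mathcal Z$ by finitely many sets $N$, we obtain arbitrarily small $h$ with $\widehat{f_t(A)}\subset F_t(W)$ for all $t$. Put $F'_t=F_t+h_t\circ\pi$. Fix open neighborhoods $W_2\Subset W_1\Subset W\cap\pi^{-1}(\inte A_1)$ of $A$. For small $h$, the mapping $F'_t$ is injective on $W_1$, we have $F'_t(W_1)\supset F_t(W_2)$, and the $\oo(Y)$-hull of $F_t^{-1}(f_t(A))$ lies in $W_2$. Lemma~\ref{hull}(a), applied to $F_t$, gives
$$
\widehat{f_t(A)}\subset F_t(W_2)\subset F'_t(W_1).
$$
The same lemma, applied to $F'_t$, now shows that $F'_t(A)=f_t(A)$ is polynomially convex.
\end{proof}

\section{Proof of Theorem~\ref{iso}}

We keep the notation of section two and assume that $2\leq k<n$. Let $\rho$ be a smooth strictly plurisubharmonic Morse exhaustion of $X$, and let $L$ be a regular sublevel set. Let $F$ and $G$ be Runge charts along $L$, and let $\sigma_t$ be a homotopy from $dF$ to $dG$ through complex trivializations of $TY|_L$. By Lemma~\ref{hull}, $F$ and $G$ are Runge along every holomorphically convex compact set in or near $L$.

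Call a compact set $S\subset L$ {\it good} if there is an isotopy $F_t$ along $S$ from $F$ to $G$ such that $dF_t|_S$ is homotopic to $\sigma_t|_S$ with fixed ends. The empty set is good, and so are compact subsets of good sets. Every good set has a good neighborhood in $L$, since homotopies with values in $GL(n,\cc)$ extend to a neighborhood. We shall prove that $L$ is good.

A pair $A\subset A'$ of holomorphically convex compact subsets of $L$ will be called a {\it bump} if the following holds. There is a Stein open set $U$, Runge in $X$, over which $Y$ is trivial and which has coordinates $(z_1,z')\in\cc\times\cc^{k-1}$. It contains $Q=\{|z_1|\leq5,\ |z'|\leq1\}$. The sets $C=A\cap Q$ and $B=A'\cap Q$ are convex, and
\begin{equation}\label{box}
\begin{gathered}
Q\cap\{z'=0\}\subset C,\qquad B\subset\{|z'|<1\},\\
A'\setminus A\subset B\cap\{|z_1|\leq1\}.
\end{gathered}
\end{equation}

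\begin{lemma}\label{bump}
Let $A\subset A'$ be a bump, and let $F_t$ be an isotopy along $A$ from $F$ to $G$. Then there is an isotopy $H_t$ along $A'$ from $F$ to $G$ such that $dH_t|_A$ is homotopic to $dF_t|_A$ with fixed ends.
\end{lemma}

\begin{proof}
We shall use Forstneri\v c's splitting lemma \cite[Theorem 4.1]{f03}, which reads as follows. Let $S_1,S_2\subset Y$ be compact sets such that $S_1\cup S_2$ has a basis of Stein neighborhoods and the closures of $S_1\setminus S_2$ and $S_2\setminus S_1$ are disjoint. Then every biholomorphic mapping $\gamma$ close to the identity on a given neighborhood of $S_1\cap S_2$ satisfies $\gamma\circ\alpha=\beta$ near $S_1\cap S_2$. Here $\alpha$ and $\beta$ are biholomorphic on fixed neighborhoods of $S_1$ and $S_2$, depend continuously on $\gamma$, and tend to the identity as $\gamma$ does.

By Proposition~\ref{conv} we may assume that $F_t$ is Runge along $A$. After a change of parameter it is constant near $t=0,1$. Using fiber coordinates $w$, we regard $\pi^{-1}(U)$ as an open set in $\cc^n$, with coordinates $(z_1,z'')$, $z''=(z',w)$. Its convex compact subsets are holomorphically convex in $Y$. Put $\tilde Q=Q\times\{|w|\leq1\}$, and write $S(r)$ for the closed $r$-neighborhood of a set $S$ in $\cc^n$.

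By Lemma~\ref{hull}(b) we can fix $0<r<1/4$ such that $B(2r)$ lies in $\pi^{-1}(U)\cap\{|z'|<1\}$, the isotopy $F_t$ is Runge along $C(2r)$, and $F_0$, $F_1$ are Runge along $B(2r)$ and injective near $A'\cup B(2r)$. Next fix a holomorphically convex compact neighborhood $\tilde A$ of $A$ in $Y$ such that $F_t$ is Runge along $\tilde A$, the ends $F_0$, $F_1$ are injective on $\tilde A\cup B(2r)$, and
\begin{equation}\label{thin}
\tilde A\cap\tilde Q\subset C(r).
\end{equation}
Finally fix $0<s<r/3$ with $C(3s)\subset\tilde A$. In what follows $\epsilon>0$ is small compared with all these choices.

\smallskip\noindent{\it Step 1: straightening.}
Let $K_t=C(2r)$ for $0<t<1$, and $K_0=K_1=B(2r)$. These are convex sets containing the origin, and they form a compact family. For $0<u\leq1$ put
$$
\varphi_{t,u}(z)=dF_t(0)^{-1}\,\frac{F_t(uz)-F_t(0)}{u},
$$
and put $\varphi_{t,0}=\id$. The sets $F_t(uK_t)$ are polynomially convex by Lemma~\ref{hull}(a). Lemma~\ref{par}, followed by an affine mapping, gives a continuous family $\Phi_t$ of automorphisms with $|\Phi_t-F_t|<\epsilon$ on $K_t$. If the approximation is close enough, then $T_t=\Phi_t^{-1}\circ F_t$ satisfies
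\begin{equation}\label{near}
|T_t-\id|<\epsilon\quad\text{on $C(r)$ for all $t$, and on $B(r)$ for $t=0,1$.}
\end{equation}

\smallskip\noindent{\it Step 2: making room for the bump.}
Let $\Delta=\{z\in\cc^n\colon|z_1|\leq4\}$. The polynomially convex set $T_t(\tilde A)\cap\Delta$ is the union of the compact sets
$$
C_t^*=T_t(\tilde A\cap\tilde Q)\cap\Delta,\qquad
E_t=T_t(\tilde A\setminus\inte\tilde Q)\cap\Delta.
$$
They are disjoint. Indeed, by (\ref{thin}) a point of $\tilde A\cap\partial\tilde Q$ has $|z_1|=5$, so by (\ref{near}) its image is outside $\Delta$. Put
$$
D=C(2s)\cap\Delta,\qquad D'=B(2s)\cap\Delta.
$$
By (\ref{near}), $D\subset T_t(C(3s)\cap\inte\tilde Q)$, whence $D\subset C_t^*$. In the same way $D'\subset T_t(B(3s)\cap\inte\tilde Q)$ for $t=0,1$. As $T_0$ and $T_1$ are injective on $\tilde A\cup B(2r)$, the set $E_t$ misses $D'$ for $t=0,1$, and by compactness also for $t$ near $0$ and $1$.

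Let $\mu_\lambda(z_1,z'')=(z_1,\lambda z'')$. By (\ref{box}), the convex sets $D$ and $D'$ contain $\{|z_1|\leq4,\ |z''|\leq2s\}$. Hence $\mu_\lambda^{-1}$ maps each of them into itself for $\lambda\geq1$, and maps $D'$ into $D$ for large $\lambda$. We can therefore choose a continuous function $\lambda(t)\geq1$, equal to $1$ near $t=0,1$, such that $\mu_{\lambda(t)}(E_t)\cap D'=\emptyset$ for all $t$.

For $\lambda\geq1$, the set $\mu_\lambda^{-1}(D)$ is a convex subset of $C_t^*$. The Oka--Weil theorem on the disjoint union $C_t^*\cup E_t$ shows that $\mu_\lambda^{-1}(D)\cup E_t$ is polynomially convex. So $D\cup\mu_\lambda(E_t)$ is a disjoint, polynomially convex union. Apply Lemma~\ref{par} to the sets $D\cup E_t$ and to the mappings which are the identity near $D$ and $\mu_{\lambda(t)^u}$ near $E_t$. We obtain a continuous family $\Theta_t$ of automorphisms with $\Theta_0=\Theta_1=\id$ and
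\begin{equation}\label{push}
z_1\circ\Theta_t=z_1,\qquad |\Theta_t-\id|<\epsilon\ \text{ on }D,\qquad \Theta_t(E_t)\cap D'=\emptyset.
\end{equation}
It is here that we need fibers of dimension $n-1\geq2$.

\smallskip\noindent{\it Step 3: gluing.}
Put $B_0=B\cap\{|z_1|\leq3\}$ and $C_0=A\cap B_0$. By (\ref{box}), $A\cup B_0=A'$, the closure of $B_0\setminus A$ lies in $B\cap\{|z_1|\leq1\}$, and
\begin{equation}\label{sep}
\overline{A\setminus B_0}\cap\tilde Q\cap\{|z_1|\leq2\}=\emptyset.
\end{equation}
By (\ref{near}) and (\ref{push}), the mapping $\gamma_t=\Theta_t\circ T_t$ is within $2\epsilon$ of the identity on $C_0(s)$. The splitting lemma gives $\gamma_t\circ\alpha_t=\beta_t$ near $C_0$, with $\alpha_t$ and $\beta_t$ close to the identity near $A$ and $B_0$ respectively. Thus
$$
H_t=\begin{cases}F_t\circ\alpha_t&\text{near }A,\\
\Phi_t\circ\Theta_t^{-1}\circ\beta_t&\text{near }B_0\end{cases}
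$$
is a well defined continuous family of locally biholomorphic mappings on a neighborhood of $A'$ which does not depend on $\epsilon$.

Each $H_t$ is injective on $A$ and on $B_0$. Suppose that $H_t(p)=H_t(q)$ with $p\in A\setminus B_0$ and $q\in B_0\setminus A$. Then $p'=\alpha_t(p)$ lies in $\tilde A$, and $\Theta_t(T_t(p'))=\beta_t(q)$. The point $\beta_t(q)$ lies in $D'\cap\{|z_1|<3/2\}$. By (\ref{push}), $T_t(p')$ lies in $\{|z_1|<3/2\}$ but not in $E_t$. Hence $p'\in\tilde Q$, and $|z_1(p')|<2$ by (\ref{thin}) and (\ref{near}). For small $\epsilon$ this contradicts (\ref{sep}). So $H_t$ is injective on $A'$, and is therefore an isotopy along $A'$.

As $\epsilon\to0$, $H_t$ tends to $F_t$ near $A$, uniformly in $t$. For $t=0,1$ it tends to $F_t$ near all of $A'$, since then $\Theta_t=\id$ and $|\Phi_t-F_t|<\epsilon$ on $B(2r)$. Adding the segments from $F$ to $H_0$ and from $H_1$ to $G$ completes the proof.
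\end{proof}

\begin{lemma}\label{noncrit}
Let $\tau$ be a smooth strictly plurisubharmonic function on a Stein open set which is Runge in $X$. Assume that $\{\tau\leq c'\}$ is a compact subset of $L$ and that $\tau$ has no critical values in $[c,c']$. If $\{\tau\leq c\}$ is good, so is $\{\tau\leq c'\}$.
\end{lemma}

\begin{proof}
Let $p$ be a point of the shell $\{c\leq\tau\leq c'\}$. Using the Levi polynomial, choose coordinates $\zeta=(\zeta_1,\zeta')$ on a small Runge ball $U$ centered at $p$ such that $\tau$ has positive definite real Hessian on $U$ and $d\tau(p)=d\operatorname{Re}\zeta_1$. For small $a>0$ we have $\tau>\tau(p)$ on $\{\zeta_1=0,\ |\zeta'|=a\}$. For small $\kappa>0$, the tilted hyperplane $\zeta_1+\kappa\zeta_2=0$ contains points $o$ arbitrarily close to $p$ with $\tau(o)<\tau(p)$. Put $z'=(\zeta'-\zeta'(o))/a$ and $z_1=R(\zeta_1+\kappa\zeta_2)$, with $R$ large. Then $p$ lies in $\{z_1=0,\ |z'|<1\}$, and on the box $Q$ we have
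$$
\tau<\tau(p)\ \text{ where }z'=0,\qquad \tau>\tau(p)\ \text{ where }|z'|=1.
$$
Hence there is $\eta_p>0$ such that, for every function $\tilde\tau$ within $\eta_p$ of $\tau-\tau(p)$ in $C^2(Q)$, the set $Q\cap\{\tilde\tau\leq0\}$ is convex and satisfies the first two conditions in (\ref{box}). Let $U_p\subset\{|z_1|<1,\ |z'|<1\}$ be a neighborhood of $p$ on which $|\tau-\tau(p)|<\eta_p/2$.

Choose finitely many smooth functions $\chi_i\geq0$, each supported in some $U_p$, whose sum is at most $1$ and equals $1$ on the shell. For small $\delta>0$ and $c\leq b\leq c'-\delta$, the functions
$$
\tau_j=\tau-b-\delta(\chi_1+\dots+\chi_j)
$$
are strictly plurisubharmonic. The sets $A_j=\{\tau_j\leq0\}$ are therefore holomorphically convex, and they increase from $\{\tau\leq b\}$ to $\{\tau\leq b+\delta\}$. If $A_{j-1}\neq A_j$ and $\chi_j$ is supported in $U_p$, then $|b-\tau(p)|\leq\eta_p/2+\delta$. Thus $A_{j-1}\subset A_j$ is a bump, provided $\delta$ is small enough, independently of $b$.

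Finitely many applications of Lemma~\ref{bump} give an isotopy along $\{\tau\leq c'\}$ whose differential is in the required homotopy class over $\{\tau\leq c\}$. The latter set is a deformation retract of the former, so the class is the required one everywhere.
\end{proof}

We turn to the critical points. After a small change of $\rho$, its critical values are distinct, and near each critical point it is in quadratic normal form in coordinates $\zeta_1,\dots,\zeta_k\in\oo(X)$. Consider a critical point in $L$ of index $m\leq k$, and subtract a constant so that its critical value is $0$. For small $c>0$, the core of the handle is the totally real disc $E=\{\zeta\in\rr^m\times\{0\}\colon|\zeta|^2\leq c\}$, on which $\rho=-|\zeta|^2$. We use two known facts.

\begin{itemize}
\item[(i)] There are $0<b<c$ and a smooth strictly plurisubharmonic function $\tau$ on $\{\rho<3c\}$, with no critical values in $(0,2c]$, such that
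$$
\{\tau\leq0\}\subset\{\rho\leq-b\}\cup E,\qquad
\{\rho\leq c\}\subset\{\tau\leq2c\}\Subset\{\rho<3c\}.
$$
This is \cite[Lemma 6.7]{f03}. For $m=0$ one takes $\tau=\rho$ on the new component and $\tau=\rho+c$ on the others.
\item[(ii)] Let $0<b'<c$ and $S=\{\rho\leq-b'\}$. A section of a holomorphic vector bundle which is holomorphic near $S$ and smooth on $E$ can be approximated, uniformly on $S$ and in $C^1$ on $E$, by sections holomorphic near $S\cup E$. See \cite[Theorem 3.2 and the remarks in Section 3]{f04}.
\end{itemize}

\begin{lemma}\label{crit}
If $\{\rho\leq-b'\}$ is good for every $b'>0$, then $\{\rho\leq-b\}\cup E$ is good.
\end{lemma}

\begin{proof}
Put $A_j=\{\rho\leq-b/j\}$ and $E'=E\cap\{\rho\geq-b/4\}$. Let $F_t$ be an isotopy showing that $A_5$ is good. We may assume that $F_t$ is smooth in $t$, that $\sigma_t=dF_t$ over $A_5$, and that $F_t$ and $\sigma_t$ are constant near $t=0,1$.

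We first extend the isotopy smoothly over the disc. The mappings $F_t$, $F$ and $G$ define a family $e_t$ near the boundary of $E'\times[0,1]$, which is an $m$-sphere. It takes values in $\cc^n\setminus F_t(A_3)$, and these complements form a trivial fiber bundle over $[0,1]$. The gradient flow of $-\rho$ compresses $A_3$ into any neighborhood of a finite union of cells of dimension at most $k$. This flow can be transferred to $F_t(A_3)$ and extended to $\cc^n$, with support in any neighborhood of $F_t(A_3)$. Since $(m+1)+k<2n$, general position shows that every mapping of an $m$-sphere into $\cc^n\setminus F_t(A_3)$ is null-homotopic. Hence $e_t$ extends to $E'\times[0,1]$ with
\begin{equation}\label{miss}
e_t(E')\cap F_t(A_3)=\emptyset.
\end{equation}
Put $e_t=F_t$ on the rest of $A_3\cup E$.

The totally real relation is open and ample, so it satisfies the parametric, relative and $C^0$-dense homotopy principle; see \cite{gromov} and \cite[Chapters 18, 19]{em}. Thus a $C^0$-small change in the interior of $E'\times[0,1]$ makes each $e_t|_E$ a totally real immersion, with $de_t$ homotopic to $\sigma_t|_{TE}$ relative to the boundary. As $2m+1<2n$, a further $C^1$-small change makes each $e_t|_E$ injective. Condition (\ref{miss}) is preserved, so $e_t$ is injective on $A_3\cup E$. By the covering homotopy property of $GL(n,\cc)\to V_{n,m}$, we may deform $\sigma_t$, keeping its ends and its values near $A_3$, so that $\sigma_t|_{TE}=de_t$.

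Next we make these data holomorphic. Fix $t$, and use (ii) to approximate $e_t$ on $A_3\cup E$ by a holomorphic mapping $g$. Then $dg$ is close to $\sigma_t|_{TX}$ on any given compact subset of $\inte A_3$. It is also close to $\sigma_t$ along $E$ in the directions $\partial/\partial\zeta_j$, $j\leq m$. Let $\chi$ be a smooth function on $E$, chosen beforehand, which is $0$ near $E\cap A_2$ and $1$ near $E\setminus\inte A_3$. For $j>m$, let $h_j$ be a holomorphic approximation on $A_2\cup E$ of the mapping which is $0$ on $A_2$ and equals
$$
\chi\cdot\bigl(\sigma_t(\partial/\partial\zeta_j)-\partial g/\partial\zeta_j\bigr)
$$
on $E$. Let $\nu$ be a holomorphic approximation on $A_2\cup E$ of the restriction of $\sigma_t$ to the fibers of $Y$. Define
$$
H(y)=g(x)+\sum_{j>m}\zeta_j(x)h_j(x)+\nu_x(y),\qquad x=\pi(y).
$$
The functions $\zeta_j$, $j>m$, vanish on $E$. Hence $H$ is as close as we wish to $e_t$ on $A_2\cup E$, and $dH$ is as close as we wish to $\sigma_t$ over $A_1\cup E$.

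Carry this out at the points of a fine subdivision of $[0,1]$, taking $H=F$ and $H=G$ at the ends, and interpolate linearly. The resulting family $H_t$ has invertible differential on $A_1\cup E$. It is injective there, because it is uniformly close to $e_t$ on the neighborhood $A_2$ of $A_1$ in $X$ and is $C^1$-close to $e_t$ on $E$. So $H_t$ is an isotopy along $A_1\cup E$, and $dH_t$ is homotopic to $\sigma_t$.
\end{proof}

In the situation of Lemma~\ref{crit}, fact (i) shows that $\{\tau\leq0\}$ is good. Hence $\{\tau\leq\epsilon\}$ is good for small $\epsilon>0$. By Lemma~\ref{noncrit}, $\{\tau\leq2c\}$ is good, and so is its subset $\{\rho\leq c\}$. Starting from the empty set, and applying Lemma~\ref{noncrit} to $\rho$ between its critical values, we conclude that $L$ is good.

\begin{proof}[Proof of Theorem~\ref{iso}]
Let $X$ be the submanifold containing $K$. Intersecting it with a small Runge neighborhood of $K$, we may assume that $X$ is Stein; then $K$ is $\oo(X)$-convex. Let $Y$ be its normal bundle. The Docquier--Grauert theorem gives a biholomorphic mapping $I$ from a neighborhood of the zero section into $\cc^n$ which is the inclusion on $X$. If $k\leq1$, then $Y$ is trivial, and we regard it as a bundle over $X\times\cc^{2-k}$. Thus we may assume that $2\leq k<n$.

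The charts $I$ and $F\circ I$ are Runge along $K$. Choose $\rho$ so that $L$ contains $K$ and lies in a small neighborhood of it. Then both charts are Runge along $L$, and the given homotopy extends over $L$. Since $L$ is good, there is an isotopy along $L$ from $I$ to $F\circ I$ in the prescribed class. By Proposition~\ref{conv} we may take it Runge along $L$, hence along $K$. Composing with $I^{-1}$ gives $F_t$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Suppose that automorphisms $\Phi_j$ converge to $F$ on a Runge neighborhood $U$ of $K$, on which $F$ is injective. Then $DF$ is homotopic on $K$ to $D\Phi_j$ for large $j$, and $D\Phi_j$ is null-homotopic because it is defined on all of $\cc^n$. Moreover $\Phi_j^{-1}\to F^{-1}$ locally uniformly on $F(U)$. Hence $F(U)$ is Runge and $F(K)$ is polynomially convex.

Conversely, assume the two conditions, and let $F_t$ be given by Theorem~\ref{iso}. By Lemma~\ref{hull}(b), which applies equally with $Y=\cc^n$, all $F_t$ map a small Runge neighborhood of $K$ onto Runge domains. Theorem~\ref{alfr} shows that $F$ is approximable. This proves Theorem~\ref{main}.

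\begin{proof}[Proof of Corollary~\ref{emb}]
If $\Phi\circ f$ is close to $g$ near a compact set, then $dg$ is homotopic there to $D\Phi\cdot df$, hence to $df$.

Conversely, let $A\subset X$ be an $\oo(X)$-convex compact set. Then $f(A)$ and $g(A)$ are polynomially convex. Restrict to a relatively compact Stein neighborhood of $A$. By the covering homotopy property, there is a null-homotopic continuous mapping $M$ of this neighborhood into $GL(n,\cc)$ with $M\cdot df=dg$. It induces an isomorphism of the normal bundles of $f$ and $g$, which by Grauert's Oka principle is homotopic to a holomorphic one. The Docquier--Grauert theorem now gives a biholomorphic mapping $F$ near $f(A)$ which satisfies $F\circ f=g$ and induces this holomorphic isomorphism. The matrices $DF\circ f$ and $M$ agree on the image of $df$ and induce homotopic isomorphisms of the quotients, so they are homotopic. By Theorem~\ref{main}, $F$ is approximable. Letting $A$ exhaust $X$ gives the sequence $\Phi_j$.

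The last assertion holds because $V_{n,k}$ is $2(n-k)$-connected, while $X$ has the homotopy type of a complex of dimension at most $k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{sph}]
In (a), complexify $f$ and $g$ to embeddings of a Stein neighborhood $X$ of $S^k$ in the quadric, chosen so that $S^k$ is $\oo(X)$-convex and is a deformation retract of $X$. The preceding proof, with $A=S^k$, gives the equivalence. By Gromov's theorem~\cite{gromov}, each element of $\pi_k(V_{n,k})$ is represented by a totally real immersion. Since $k<n$, a small perturbation makes it a real analytic embedding, and Proposition~\ref{conv} then makes its image polynomially convex. Part (b) follows from Corollary~\ref{emb}, since the quadric deformation retracts onto $S^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dom}]
Necessity is proved as for Theorem~\ref{main}. Assume the two conditions, and put $\delta_u(z)=(z_1,\dots,z_{n-1},uz_n)$. The mapping $F$ sends polynomially convex compact subsets of $\Omega$ to polynomially convex sets. Hence
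$$
G_u=\delta_u^{-1}\circ F\circ\delta_u,\qquad 0<u\leq1,
$$
maps $\Omega$ onto a Runge domain. Let $S\subset\Omega$ be compact. The hull $K$ of $\delta_0(S)$ lies in $\Omega\cap\{z_n=0\}$. By Theorem~\ref{main}, $F$ is a uniform limit of automorphisms on a neighborhood of $K$, and this neighborhood contains $\delta_{u_0}(S)$ for some $u_0>0$. Thus $G_{u_0}$ is a uniform limit of automorphisms on $S$. By Theorem~\ref{alfr}, applied to $G_u\circ G_{u_0}^{-1}$ for $u_0\leq u\leq1$, the mapping $F\circ G_{u_0}^{-1}$ is a locally uniform limit of automorphisms on $G_{u_0}(\Omega)$. Composing the two approximations proves the first assertion.

Now let $\det DF\equiv1$, and let $F_t$ be the isotopy near $K$ given by Theorem~\ref{iso}. Put
$$
\theta_t(z)=\Bigl(z_1,\dots,z_{n-1},\int_0^{z_n}\det DF_t(z_1,\dots,z_{n-1},v)\,dv\Bigr).
$$
Then $\theta_t$ is biholomorphic near $K$, fixes the points with $z_n=0$, and is the identity for $t=0,1$. So $F_t\circ\theta_t^{-1}$ is a Runge isotopy along $K$, from the identity to $F$, with Jacobian determinant one. Take as neighborhood of $K$ the product of a Runge domain in $\cc^{n-1}$ with a small disc. Both this product and $\Omega$ deformation retract onto Runge domains in $\cc^{n-1}$, so their cohomology $H^{n-1}(\,\cdot\,,\cc)$ vanishes by Serre's theorem. Since also $\det DG_u\equiv1$, the second part of Theorem~\ref{alfr} applies to both approximations above, and they can be made with polynomial automorphisms.
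\end{proof}

\begin{thebibliography}{99}

\bibitem{andersen} E. Anders\'en, {\it Volume-preserving automorphisms of $\cc^n$}, Complex Variables Theory Appl. {\bf 14} (1990), 223--235.

\bibitem{al} E. Anders\'en and L. Lempert, {\it On the group of holomorphic automorphisms of $\cc^n$}, Invent. Math. {\bf 110} (1992), 371--388.

\bibitem{bishop} E. Bishop, {\it Mappings of partially analytic spaces}, Amer. J. Math. {\bf 83} (1961), 209--242.

\bibitem{cg} S. Chatterjee and S. Gorai, {\it Approximations on certain domains of $\cc^n$}, arXiv:2208.11107.

\bibitem{em} Y. Eliashberg and N. Mishachev, {\it Introduction to the $h$-principle}, Amer. Math. Soc., Providence, 2002.

\bibitem{f94} F. Forstneri\v c, {\it Approximation by automorphisms on smooth submanifolds of $\cc^n$}, Math. Ann. {\bf 300} (1994), 719--738.

\bibitem{f03} F. Forstneri\v c, {\it Noncritical holomorphic functions on Stein manifolds}, Acta Math. {\bf 191} (2003), 143--189.

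\bibitem{f04} F. Forstneri\v c, {\it Holomorphic submersions from Stein manifolds}, Ann. Inst. Fourier {\bf 54} (2004), 1913--1942.

\bibitem{fbook} F. Forstneri\v c, {\it Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

\bibitem{f25} F. Forstneri\v c, {\it Approximation of biholomorphic maps between Runge domains by holomorphic automorphisms}, arXiv:2505.15129.

\bibitem{fr} F. Forstneri\v c and J.-P. Rosay, {\it Approximation of biholomorphic mappings by automorphisms of $\cc^n$}, Invent. Math. {\bf 112} (1993), 323--349; Erratum, {\bf 118} (1994), 573--574.

\bibitem{fw} F. Forstneri\v c and E. F. Wold, {\it Runge tubes in Stein manifolds with the density property}, Proc. Amer. Math. Soc. {\bf 148} (2020), 569--575.

\bibitem{gong} X. Gong, {\it On totally real spheres in complex space}, arXiv preprint, April 1996.

\bibitem{gromov} M. Gromov, {\it Convex integration of differential relations. I}, Izv. Akad. Nauk SSSR Ser. Mat. {\bf 37} (1973), 329--343.

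\bibitem{gr} R. C. Gunning and H. Rossi, {\it Analytic functions of several complex variables}, Prentice-Hall, 1965.

\bibitem{hamada} H. Hamada, {\it Approximation properties on spirallike domains of $\cc^n$}, Adv. Math. {\bf 268} (2015), 467--477.

\bibitem{kaliman} S. Kaliman, {\it Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. {\bf 113} (1991), 325--334.

\bibitem{kutz} F. Kutzschebauch, {\it Anders\'en--Lempert theory with parameters: a representation theoretic point of view}, J. Algebra Appl. {\bf 4} (2005), 325--340.

\bibitem{kl} F. Kutzschebauch and S. Lodin, {\it Holomorphic families of nonequivalent embeddings and of holomorphic group actions on affine space}, Duke Math. J. {\bf 162} (2013), 49--94.

\bibitem{kw} F. Kutzschebauch and E. F. Wold, {\it Carleman approximation by holomorphic automorphisms of $\cc^n$}, J. Reine Angew. Math. {\bf 738} (2018), 131--148.

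\bibitem{srinivas} V. Srinivas, {\it On the embedding dimension of an affine variety}, Math. Ann. {\bf 289} (1991), 125--132.

\end{thebibliography}

\end{document}
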